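# Sharp Levi-form conditions for Kobayashi visibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banik and Bharali proved that a Kobayashi hyperbolic pseudoconvex domain with $C^2$ boundary has visible boundary if its Levi form is bounded below by a power of the distance to a $C^2$ curve $S$. We determine exactly which lower bounds $F(\operatorname{dist}(\cdot,S))$ imply visibility. For totally real $C^1$ manifolds $S$ of any dimension, the condition is $\int_0\log(1/F(t))\,dt<\infty$. For curves without complex-tangential arcs, it is $\int_0t\log(1/F(t))\,dt<\infty$. A third threshold appears for smooth domains in $\mathbb C^2$. We also prove the optimal lower bound for the Kobayashi metric for every $F$.

## 1. Introduction

Throughout, $\Omega\subset\mathbb C^n$, $n\ge2$, is a domain, bounded or not, with $C^2$ Levi pseudoconvex boundary. We write $k$ and $K$ for its Kobayashi pseudometric and pseudodistance, and $\delta$ for the distance to $\partial\Omega$. The signed distance $\rho$ equals $-\delta$ in $\Omega$. For $\xi\in\partial\Omega$, let $\ell(\xi)\ge0$ be the least eigenvalue of the Levi form of $\rho$ on the complex tangent space $H_\xi$.

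A *$(\lambda,\kappa)$-almost-geodesic*, where $\lambda\ge1$ and $\kappa\ge0$, is an absolutely continuous curve $\sigma$ with $k(\sigma;\sigma')\le\lambda$ almost everywhere and
$$\lambda^{-1}|t-s|-\kappa\le K(\sigma(s),\sigma(t))\le\lambda|t-s|+\kappa .$$
The boundary is *visible* if any two distinct boundary points have neighbourhoods with disjoint closures such that, for each $\lambda,\kappa$, some compact subset of $\Omega$ meets every $(\lambda,\kappa)$-almost-geodesic joining these neighbourhoods.

A *gauge* is an increasing homeomorphism $F$ of $[0,1]$, extended by $1$ on $[1,\infty)$. Put
$$I_N(F)=\int_0^1t^{N-1}\log\frac1{F(t)}\,dt .$$
We say that $\Omega$ has *profile $(S,F)$ at $p$* if $S\subset\partial\Omega$ is closed, $p\in S$, and for some $c>0$
$$\ell(\xi)\ge c\,F(\operatorname{dist}(\xi,S))\qquad\text{for all }\xi\in\partial\Omega\text{ near }p .$$
The standard infinite-type gauges are $F_\alpha(t)=\exp(1-t^{-\alpha})$. For these, $I_N(F_\alpha)<\infty$ exactly when $\alpha<N$.

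### Previous results

Banik and Bharali [BB, Theorem 1.2] proved visibility for unbounded hyperbolic $\Omega$ when $S$ is a $C^2$ curve and $F(t)=t^{m-2}$. They deduced a Picard-type theorem [BB, Theorem 1.5]. For this gauge, bounded $\Omega$ and totally real $S$ of class $C^2$, they proved $k(z;v)\ge c|v|\delta(z)^{-1/m}$ [BB, Theorem 1.6].

Their proof uses the criterion of Bharali and Zimmer [BZ1, BZ2]: the boundary is visible if all its points outside a totally disconnected set are *local Goldilocks points*. For $C^2$ boundaries, these are the points near which $|v|\le m(\delta(z))k(z;v)$ for a *Dini function* $m$, that is, a nondecreasing function with $\int_0m(t)\,dt/t<\infty$.

In infinite type without convexity, the best metric estimate I know is Khanh's [Kh], applied with the weights of Khanh and Zampieri [KZ]. For $F_\alpha$ with $\alpha<1$, it gives $k\ge c|v|(\log 1/\delta)^{1/\alpha-1}$. This yields visibility for $\alpha<1/2$.

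More is known under convexity. Building on [BNT], Ökten [Ö] showed that the convex models $\{\operatorname{Re}w>\Psi(\operatorname{Re}z)\}$ are visible exactly when $\Psi^{-1}$ is Dini. Nikolov [N] proved visibility of geodesics in bounded domains that are $\mathbb C$-strictly convexifiable at every boundary point.

### New results

Call $S$ *$\mathbb C$-porous at $p$* if there is $b\in(0,1)$ such that every affine disc $\{z+\zeta v:|\zeta|\le1\}$ in some fixed neighbourhood of $p$ contains a point at distance at least $b|v|$ from $S$. Totally real $C^1$ manifolds are $\mathbb C$-porous (Lemma 2.3). So are many fractals, for example all subsets of products of porous planar sets.

Call $\Omega$ *hyperbolic at $p$* if $k(z;v)\ge c|v|$ for $z\in\Omega$ near $p$. Bounded domains are hyperbolic at every point. A *curve* $S$ will mean an embedded one-dimensional submanifold. It is *transverse* at $y$ if $T_yS\not\subset H_y$.

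**Theorem 1.** *Let $\Omega$ be Kobayashi hyperbolic. Suppose that at each weakly pseudoconvex point $p$ it has a profile $(S,F)$, depending on $p$, of one of these kinds:*

- **(a)** *near $p$, $S$ is a totally real $C^1$ submanifold of any dimension, and $I_1(F)<\infty$;*
- **(a′)** *$S$ is $\mathbb C$-porous at $p$, $\Omega$ is hyperbolic at $p$, and $I_1(F)<\infty$;*
- **(b)** *near $p$, $S$ is a $C^1$ curve containing no complex-tangential arc, and $I_2(F)<\infty$.*

*Then $\partial\Omega$ is visible.*

Case (a) contains [BB, Theorem 1.2]. Case (b) allows whole curves of non-Goldilocks points (Remark 3.3). Both integral conditions are exact.

**Theorem 2.** *Let $j\in\{1,2\}$ and let $F$ be any gauge with $I_j(F)=\infty$. There is an unbounded hyperbolic pseudoconvex domain $\Omega_j\subset\mathbb C^2$ with $C^2$ boundary such that:*

- *its weakly pseudoconvex points form a real line $S$, complex-tangential if $j=1$ and transverse if $j=2$;*
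- *it has profile $(S,F)$ at every point of $S$;*
- *its boundary is not visible.*

For smooth boundaries in $\mathbb C^2$, the threshold in (b) moves again.

**Theorem 3.** *Write $d=\operatorname{dist}(\cdot,S)$.*

1. *Let $\Omega\subset\mathbb C^2$ be bounded with $C^\infty$ boundary. Let $S\subset\partial\Omega$ be a compact $C^\infty$ curve without complex-tangential arcs. If $\ell\ge c\exp(-d^{-\alpha})$ for some $c,\alpha>0$, then $\partial\Omega$ is visible.*
2. *Let $\omega(t)\to\infty$ as $t\to0$, arbitrarily slowly. There is a bounded $C^\infty$ pseudoconvex Reinhardt domain in $\mathbb C^2$, strongly pseudoconvex off a transverse circle $S$, with $\ell\ge c\exp(-d^{-\omega(d)})$ near $S$, for which visibility fails even for $\lambda=1$.*

Thus, for the gauges $F_\alpha$, the range $\alpha<1/2$ is replaced by three exact ranges: $\alpha<1$ in case (a), $\alpha<2$ in case (b), and all $\alpha$ in Theorem 3.

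The proofs rest on a metric estimate with no loss. Define $R(\delta)\in[0,1]$ by $R(\delta)^2F(R(\delta))=\delta$.

**Theorem 4.** *Let $\Omega$ have profile $(S,F)$ at $p$, with $F$ arbitrary. Assume that $S$ is a totally real $C^1$ submanifold near $p$, or that $S$ is $\mathbb C$-porous at $p$ and $\Omega$ is hyperbolic at $p$. Then*
$$k(z;v)\ge c\,\frac{|v|}{R(\delta(z))}\qquad\text{for }z\in\Omega\text{ near }p .$$

This bound is optimal for every $F$ (Remark 3.3). It contains [BB, Theorem 1.6]. For $F_\alpha$ it gives the rate $(\log1/\delta)^{1/\alpha}$ for all $\alpha>0$, which removes the logarithmic loss in the bound from [Kh].

As a by-product, the Picard-type theorem of [BB] needs no quantitative hypothesis.

**Corollary 5.** *Let $\Omega$ be hyperbolic, and suppose its weakly pseudoconvex points lie locally in totally real $C^1$ submanifolds. Let $\mathcal A$ be a normal-crossing divisor in a complex manifold $X$. Then every holomorphic map $X\setminus\mathcal A\to\Omega$ extends continuously to a map $X\to\overline\Omega\cup\{\infty\}$.*

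**Conventions.** We write $\mathbb D_r$ for the disc $|\zeta|<r$, with $\mathbb D=\mathbb D_1$, and $L_u(z;v)$ for the complex Hessian of $u$. The nearest-point projection to $\partial\Omega$ is $\pi$. Unnumbered constants $c,C>0$ may change from line to line. We use Royden's theorems [R] that $K$ is the integrated form of $k$, and that hyperbolicity is equivalent to local bounds $k\ge c|v|$ in $\Omega$.

## 2. Analytic discs near the boundary

The first lemma is the Diederich–Fornæss construction [DF], with the Levi term retained.

**Lemma 2.1.** *For $p\in\partial\Omega$ there are a ball $U=B(p,s)$, $s\le1/2$, and a negative $C^2$ function $u$ on $\Omega\cap U$ such that $c\delta^{1/4}\le|u|\le\delta^{1/4}$ and*
$$L_u(z;v)\ge c\,\delta(z)^{-3/4}\big(\delta(z)+\ell(\pi z)\big)|v|^2. \tag{2.1}$$

*Proof.* Near $p$, the function $\rho$ is $C^2$ and $\nabla\rho(z)=\nabla\rho(\pi z)$. Let $\kappa_i$ be the principal curvatures at $\pi z$. In principal coordinates, the real Hessian of $\rho$ at $z$ is diagonal with entries $\kappa_i/(1-\kappa_i\delta)\ge\kappa_i$ and $0$ [GT, Lemmas 14.16–14.17]. Hence $L_\rho(z;v)\ge L_\rho(\pi z;v)$.

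Write $v=v_H+v_N$ orthogonally, with $v_H\in H_{\pi z}$. Then $|\partial\rho(v)|=|v_N|/2$, so
$$L_\rho(z;v)\ge\ell(\pi z)|v_H|^2-C_0|v|\,|\partial\rho(v)| .$$
Put $A=C_0^2+2$, $\psi=-\log\delta+A|z-p|^2$, $u=-e^{-\psi/4}$ and $\nu=|\partial\rho(v)|/\delta$. For $|z-p|\le1/A$,
$$L_\psi\ge\frac{\ell|v_H|^2}{\delta}-C_0|v|\nu+\nu^2+A|v|^2,\qquad \tfrac14|\partial\psi(v)|^2\le\tfrac12\nu^2+\tfrac12|v|^2 .$$
Since $C_0|v|\nu\le\nu^2/4+C_0^2|v|^2$, we obtain
$$L_u=\frac{|u|}4\Big(L_\psi-\tfrac14|\partial\psi(v)|^2\Big)\ge\frac{|u|}4\Big(\frac{\ell|v_H|^2}\delta+\frac{|v_N|^2}{16\delta^2}+|v|^2\Big).$$
Take $s$ so small that $16\,\delta\,\ell(\pi z)\le1$ on $\Omega\cap U$. ∎

Let $\mathcal F$ be the family of holomorphic maps from a neighbourhood of $\overline{\mathbb D}$ into $\Omega\cap U$. We shrink $U$ whenever convenient. For $f\in\mathcal F$, the function $u\circ f$ is negative and subharmonic. The submean inequality gives
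$$\int_{\mathbb D}\delta(f)^{1/4}\,dA\le C\,\delta(f(0))^{1/4}. \tag{2.2}$$
Green's formula gives $\frac1{2\pi}\int_{\mathbb D}\Delta(u\circ f)\log\frac1{|\zeta|}\,dA\le|u(f(0))|$. Hence, by (2.1),
$$\int_{\mathbb D_{1/2}}\delta(f)^{-3/4}\,\ell(\pi f)\,|f'|^2\,dA\le C\,\delta(f(0))^{1/4}. \tag{2.3}$$

The next lemma converts estimates on $\mathcal F$ into estimates for $k$.

**Lemma 2.2.** *Let $\Omega$ be hyperbolic at $p$, and let $h$ be a $C^1$ map on $U$. If $|dh_{f(0)}(f'(0))|\le m(\delta(f(0)))$ for all $f\in\mathcal F$, then*
$$|dh_z(v)|\le C\,m(\delta(z))\,k(z;v)\qquad\text{for }z\in\Omega\text{ near }p.$$

*Proof.* Suppose $k\ge c|v|$ on $\Omega\cap B(p,2r)$, where $B(p,2r)\subset U$. A holomorphic map $f:\mathbb D\to\Omega$ satisfies $|f'(\zeta)|\le2/c$ whenever $|\zeta|\le1/2$ and $f(\zeta)\in B(p,2r)$. Put $t=\min(1/2,cr/4)$. If $f(0)\in B(p,r)$, integration along radii shows that $f(t\,\cdot)\in\mathcal F$. The claim follows from the definition of $k$. ∎

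**Lemma 2.3.** *Suppose that the weakly pseudoconvex points near $p$ lie in a totally real $C^1$ submanifold $S\ni p$. Then $S$ is $\mathbb C$-porous at $p$ and $\Omega$ is hyperbolic at $p$.*

*Proof.* Let $p=0$, and let $P$ be the real orthogonal projection onto $(T_0S)^\perp$. Total reality gives $c_0\in(0,1]$ with $|Pv|^2+|P(iv)|^2\ge2c_0^2|v|^2$.

*Porosity.* Put $b=c_0/8$. For $x,x'\in S$ near $0$ we have $|P(x-x')|\le b|x-x'|$. Consider a disc $\{z+\zeta v\}$ near $0$, with $v\neq0$. Replacing $v$ by $iv$ if necessary, assume $|Pv|\ge c_0|v|$. If both $z$ and $z+v$ were within $b|v|$ of $S$, we would get $c_0-2b\le b(1+2b)$. This is false.

*Hyperbolicity.* The function $q=2|Pz|^2/c_0^2$ satisfies $L_q\ge2|v|^2$, and $q=o(|z|^2)$ on $S$. Choose $B=B(0,r)\Subset U$ such that $q\le r^2/8$ at all weakly pseudoconvex points in $\overline B$. Take a smooth function $\chi\le r^2/2$ with $\chi(t)=t$ for $t\le r^2/4$. Put
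$$V_0=\chi(q)-|z|^2+Mu\quad\text{on }\Omega\cap B,\qquad M>0.$$
Where $q<r^2/4$, we have $L_{V_0}\ge|v|^2$. On the compact set $\overline\Omega\cap\overline B\cap\{q\ge r^2/4\}$, the continuous function $\delta+\ell\circ\pi$ is positive. By (2.1), a large $M$ therefore gives $L_{V_0}\ge|v|^2$ on all of $\Omega\cap B$.

Near $\partial B$ we have $V_0<-r^2/4$. So $V=\max(V_0,-r^2/4)$ extends by a constant to a bounded plurisubharmonic function on $\Omega$. Since $V_0(z)\to0$ as $z\to0$, we have $V=V_0$ on $\Omega\cap B(0,3t)$ for some $t>0$.

We finish with Sibony's argument [Si]. Let $\tau$ be smooth and positive on $(0,\infty)$, with $\tau(x)=x$ near $0$ and $\tau$ constant for $x\ge t^2$. For a large $M'$ independent of $z_0\in\Omega\cap B(0,t)$, the function
$$W=\log\tau(|z-z_0|^2)+M'V$$
is plurisubharmonic on $\Omega$ and uniformly bounded above. If $f:\mathbb D\to\Omega$ is holomorphic and $f(0)=z_0$, the maximum principle gives $W(f(\zeta))-\log|\zeta|^2\le\sup W$. Letting $\zeta\to0$ yields $|f'(0)|\le C$. ∎

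*Proof of Corollary 5.* Apply Lemma 2.3, with $S=\{p\}$ at strongly pseudoconvex points. Together with hyperbolicity, it gives $k\ge c|v|$ near each point of $\overline\Omega$. By integration, $\Omega$ is hyperbolically imbedded in $\mathbb C^n$. For a hyperbolically imbedded target, the stated extension is the theorem of Joseph and Kwack [JK, Corollary 7], in the form recalled in [BB, §6]. ∎

## 3. The metric estimates

In this section, $\Omega$ has profile $(S,F)$ at $p$, and $S$ is $\mathbb C$-porous at $p$. Shrink $U=B(p,s)$ so that both properties hold on $B(p,2s)$. Since $R(\delta)^2/\delta=1/F(R(\delta))$ decreases, we have
$$R(\delta)\le R(\delta_0)\max(1,\delta/\delta_0)^{1/2},\qquad\text{and also}\qquad \delta\le R(\delta). \tag{3.1}$$

**Proposition 3.1.** *Every $f\in\mathcal F$ satisfies $|f'(0)|\le C\,R(\delta(f(0)))$.*

*Proof.* **Step 1: an almost affine disc.** We use a weighted form of Brody's reparametrization. The passage from a mean estimate to a derivative bound is similar to that in [E, §2].

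Assume $f$ is nonconstant, and let
$$M=\max_{|\zeta|\le1}\frac{(1-|\zeta|)|f'(\zeta)|}{R(\delta(f(\zeta)))}$$
be attained at $\zeta_0$. Put
$$f_*(\zeta)=f\big(\zeta_0+\tfrac12(1-|\zeta_0|)\zeta\big),\qquad a=|f_*'(0)|,\qquad\delta_0=\delta(f_*(0)),\qquad R_0=R(\delta_0).$$
Then $f_*\in\mathcal F$ and $a=MR_0/2$. It suffices to prove $a\le CR_0$.

By maximality and (3.1), on $\mathbb D$ we have
$$|f_*'|\le M\,R(\delta(f_*))\le2a\max(1,\delta(f_*)/\delta_0)^{1/2}.$$
Thus (2.2) gives $\int_{\mathbb D}|f_*'|^{1/2}\,dA\le Ca^{1/2}$. As $|f_*'|^{1/2}$ is subharmonic, $|f_*'|\le Ca$ on $\mathbb D_{3/4}$. Cauchy's estimate then gives $|f_*''|\le C_1a$ on $\mathbb D_{1/2}$, with $C_1\ge1$ independent of $f$.

**Step 2: a fixed part of the disc is far from $S$.** Put $\tau=b/(16C_1)$ and $\beta=b\tau/4$. Since $a\le s$, porosity applies to the affine disc $f_*(0)+\zeta f_*'(0)$, $|\zeta|\le\tau$. It gives $\zeta_1$ with $|\zeta_1|\le\tau$ and
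$$\operatorname{dist}(f_*(0)+\zeta_1f_*'(0),S)\ge4\beta a .$$
Let $E=\{|\zeta-\zeta_1|<\beta\}\subset\mathbb D_{2\tau}$. On $E$, the map $f_*$ differs from its affine part by at most $C_1a(2\tau)^2=\beta a$. Hence
$$\operatorname{dist}(f_*,S)\ge2\beta a\quad\text{and}\quad|f_*'|\ge a/2\qquad\text{on }E.$$
By (2.2) and Chebyshev's inequality, there is a constant $C_2$ such that $\delta(f_*)\le C_2\delta_0$ on a set $E'\subset E$ of at least half the area of $E$.

**Step 3: conclusion.** If $\beta a\le\max(C_2\delta_0,R_0)$, we are done by (3.1). Otherwise $\operatorname{dist}(\pi f_*,S)\ge\beta a>R_0$ on $E'$, so $\ell(\pi f_*)\ge cF(R_0)$ there. Restricting (2.3) to $E'$ gives
$$F(R_0)\,a^2\le C\delta_0=C\,R_0^2F(R_0).$$
Thus $a\le CR_0$. ∎

**Theorem 4 follows** from Proposition 3.1, Lemma 2.3, and Lemma 2.2 with $h(z)=z$.

Let $G:[0,1]\to[0,1]$ be the inverse of $F$, and put
$$m_N(\delta)=\delta^{1/4}+G(\delta^{1/2})^N .$$
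Tonelli's theorem gives
$$\int_0^\infty G(e^{-t})^N\,dt=N\,I_N(F). \tag{3.2}$$
So $m_N$ is Dini exactly when $I_N(F)<\infty$. If $R(\delta)>\delta^{1/4}$, then $F(R(\delta))<\delta^{1/2}$. Therefore
$$R\le m_1. \tag{3.3}$$

The next estimate is the source of the gain along transverse curves.

**Proposition 3.2.** *Let $f\in\mathcal F$. Put $z=f(0)$, $v=f'(0)$, $\delta=\delta(z)$ and $d=\operatorname{dist}(z,S)$. For each integer $N\ge1$,*
$$|\partial\rho_z(v)|+d^N|v|\le C_N\,m_{N+1}(\delta).$$

*Proof.* The positive function $-\rho\circ f$ has uniformly bounded second derivatives on $\mathbb D_{1/2}$. Taylor's formula gives $0<\delta-2t|\partial\rho_z(v)|+Ct^2$ for $0<t<1/2$. Taking $t=\delta^{1/2}/2$ yields the familiar bound $|\partial\rho_z(v)|\le C\delta^{1/2}$.

Put $g=G(\delta^{1/2})$. If $d\le4\delta+2g$, Proposition 3.1 and (3.3) give
$$d^N|v|\le C(\delta+g)^N(\delta^{1/4}+g)\le C\,m_{N+1}(\delta).$$

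Now suppose $d>4\delta+2g$. Let $f_*(\zeta)=f(d\zeta/8)$. By the Schwarz lemma, $|f_*-z|\le d/8$. Hence
$$\operatorname{dist}(\pi f_*,S)\ge d-\tfrac d8-\big(\delta+\tfrac d8\big)\ge \tfrac d2>g ,$$
and so $\ell(\pi f_*)\ge c\,\delta^{1/2}$ on $\mathbb D$. Subharmonicity, Hölder's inequality, (2.2) and (2.3) give
$$|f_*'(0)|^{1/2}\le C\Big(\int_{\mathbb D_{1/2}}\delta(f_*)^{-3/4}|f_*'|^2\,dA\Big)^{1/4}\Big(\int_{\mathbb D}\delta(f_*)^{1/4}\,dA\Big)^{3/4}\le C\delta^{-1/16}\delta^{3/16}.$$
Thus $d^N|v|\le d|v|\le C\delta^{1/4}$. ∎

**Remark 3.3.** Let $\varphi$ be the radial $C^2$ function with $\Delta\varphi=F(|z|)$ and $\varphi(0)=0$. It grows quadratically, so the domain $\{\operatorname{Re}w>\varphi(z)\}$ is hyperbolic. This domain has profile $(S,F)$ along the transverse line $S=\{0\}\times i\mathbb R$.

Since $\varphi\le|z|^2F(|z|)/4$, the domain contains the discs $\{|z|<R(\delta)\}\times\{\delta+iy\}$. So Theorem 4 is optimal for every $F$. Moreover $R\ge G$. Hence, if $I_1(F)=\infty$ and $I_2(F)<\infty$, no point of $S$ is a local Goldilocks point, yet Theorem 1(b) applies.

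## 4. Visibility

A *trace* is a compact connected set $X\subset\partial\Omega$, with more than one point, that is a Hausdorff limit of images of $(\lambda,\kappa)$-almost-geodesics with $\lambda,\kappa$ fixed. Similar limit sets are used in [Ö]. We need two observations.

- *If $\partial\Omega$ is not visible, a trace exists.* Suppose visibility fails for the pair $p,q$, and let $r=|p-q|/4$. For some $\lambda,\kappa$, there are almost-geodesics from $B(p,r)$ to $B(q,r)$ that eventually avoid each compact subset of $\Omega$. Stop them at their first exit from $B(p,2r)$ and pass to a Hausdorff limit.
- *Every neighbourhood of a point $x$ of a trace $X$ contains a trace $X'\subset X$.* Follow the curves from points tending to $x$ until they first leave a small ball about $x$, and pass to a limit.

The next lemma applies the Bharali–Zimmer argument [BZ1] to a single function.

**Lemma 4.1.** *Let $h$ be a $C^1$ map near $x\in\partial\Omega$. Suppose that $|dh_z(v)|\le m(\delta(z))k(z;v)$ for $z\in\Omega$ near $x$, with $m$ Dini. Then $h$ is constant on every trace in a small neighbourhood of $x$.*

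*Proof.* Near $x$ there are interior tangent balls of a fixed radius, with centres in a compact subset of $\Omega$. Hence, for $z,z'\in\Omega$ near $x$,
$$K(z,z')\le C+\tfrac12\log\frac1{\delta(z)}+\tfrac12\log\frac1{\delta(z')} .$$
Let the curves $\sigma_j$ converge to the trace. Let $\delta\circ\sigma_j$ attain its maximum $\varepsilon_j\to0$ at $t_j$. Then
$$\lambda^{-1}|t-t_j|-\kappa\le C+\log\frac1{\delta(\sigma_j(t))} .$$
Consequently
$$\int|(h\circ\sigma_j)'|\,dt\le\lambda\int_{\mathbb R}m\big(\min(\varepsilon_j,Ce^{-|t|/\lambda})\big)\,dt .$$
The right side tends to $0$ by the Dini condition and dominated convergence. ∎

### Proof of Theorem 1

At a strongly pseudoconvex point $p$, the pair $S=\{p\}$, $F(t)=t$ is a profile of kind (a). At any point with a profile of kind (a) or (a′), Theorem 4 and (3.3) show that Lemma 4.1 applies to $h(z)=z$. By the second observation, no trace contains such a point.

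Suppose that $\partial\Omega$ is not visible, and take a point $p$ of a trace. It has a profile $(S,F)$ of kind (b). A small trace $X$ near $p$ consists of weakly pseudoconvex points, so it is an arc of $S$. This arc has an interior point $y$ at which $S$ is transverse. The profile $(S,F)$ also holds at $y$. By Lemma 2.3, the results of §§2–3 apply at $y$.

Consider the real $C^1$ form $\theta=\operatorname{Im}\partial\rho$. Its kernel on $T\partial\Omega$ is $H$. Let $\gamma$ parametrize by arclength a short closed arc of $S$ centred at $\gamma(0)=y$, on which $\theta(\gamma')\ne0$ and $|\gamma(t)-\gamma(t')|\ge|t-t'|/2$. Define
$$h(\gamma(t))=\int_0^t\theta_{\gamma(\tau)}(\gamma'(\tau))\,d\tau .$$
This function is injective on the arc. Since $\theta$ is Lipschitz,
$$h(\gamma(t'))-h(\gamma(t))-\theta_{\gamma(t)}\big(\gamma(t')-\gamma(t)\big)=\int_t^{t'}(\theta_{\gamma(\tau)}-\theta_{\gamma(t)})(\gamma'(\tau))\,d\tau=O(|\gamma(t')-\gamma(t)|^2).$$
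These are the hypotheses of Whitney's extension theorem in the class $C^{1,1}$ [St, Chapter VI, Theorem 4]. So $h$ extends to a function on $\mathbb C^n$ with Lipschitz differential and with $dh=\theta$ at the points of the arc. Near $y$, it follows that
$$|dh_z(v)|\le|\partial\rho_z(v)|+C\operatorname{dist}(z,S)\,|v| .$$

Proposition 3.2 with $N=1$ and Lemma 2.2 now give $|dh_z(v)|\le Cm_2(\delta(z))k(z;v)$. The function $m_2$ is Dini because $I_2(F)<\infty$. By Lemma 4.1, $h$ is constant on a small trace $X'\subset X$ near $y$. This contradicts the injectivity of $h$ on the arc. ∎

### Proof of Theorem 3(1)

Let $X_1,X_2$ be a smooth local real frame of $H$. We use two classical facts about smoothly bounded pseudoconvex domains in $\mathbb C^2$.

- A boundary point has infinite type exactly when the smooth function $\ell$ and all its iterated derivatives along $X_1,X_2$ vanish there (Kohn [Ko]).
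- Near a point of finite type, $k\ge c|v|\delta^{-\varepsilon}$ for some $\varepsilon>0$ (Catlin [C]; see also [E, §3]).

By the second fact and Lemma 4.1, traces contain only points of infinite type. If $\partial\Omega$ is not visible, some trace is therefore an arc of $S$ consisting of such points. Let $y=\gamma(0)$ be a transverse interior point of this arc, where $\gamma$ is a smooth local parametrization of $S$.

Use the coordinates $(t,x_1,x_2)\mapsto\exp(x_1X_1+x_2X_2)\gamma(t)$ on $\partial\Omega$ near $y$, and write $x_1+ix_2=re^{i\vartheta}$. Taylor expansion along the radial lines gives $\ell=O(r^N)$ for every $N$. The radial lines are tangent to $H$, so on $\partial\Omega$
$$\theta':=\theta/\theta(\partial_t)=dt+A\,d\vartheta,\qquad A|_{r=0}=0 .$$
We have $\theta'\wedge d\theta'=A_r\,dt\wedge dr\wedge d\vartheta$. This form is also a bounded multiple of $\ell$ times the volume form. Hence $|A_r|\le Cr\ell$, and so $|A\,d\vartheta|=O(r^N)$.

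Put $h=t\circ\pi$, which is injective on $S$ near $y$. The vector $d\pi_z(v)$ differs from the projection of $v$ to $T_{\pi z}\partial\Omega$ by $O(\delta|v|)$. Also, $\theta_z=\theta_{\pi z}$ annihilates the real normal. Therefore
$$|dh_z(v)|\le C_N\Big(|\partial\rho_z(v)|+\big(\delta(z)+\operatorname{dist}(z,S)^N\big)|v|\Big).$$
Proposition 3.2 and Lemma 2.2 give $|dh_z(v)|\le Cm_{N+1}(\delta(z))k(z;v)$ for the gauge $F_\alpha$. For $N\ge\alpha$, the function $m_{N+1}$ is Dini. Lemma 4.1 gives the same contradiction as before. ∎

## 5. Proof of Theorem 2

Let $\phi''(t)=F(4t)$ with $\phi(0)=\phi'(0)=0$, and put $\Phi(Y)=\phi(|Y|)$ on $\mathbb R^2=\mathbb C$. Then $\Phi$ is convex, of class $C^2$, and grows quadratically. Its Hessian vanishes at $0$ and has eigenvalues $\phi''(t)$ and $\phi'(t)/t$ at $|Y|=t$. Thus
$$\operatorname{Hess}\Phi(Y)\ge\tfrac12F(2|Y|)\,\mathrm{Id},\qquad0\le\Phi(Y)\le\tfrac12|Y|^2F(4|Y|). \tag{5.1}$$

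### 5.1. The case $I_1(F)=\infty$

This example adapts the models of [BNT] and [Ö] so that the weakly pseudoconvex set is a line. Let
$$\Omega_1=\{(z,w):\operatorname{Re}w>\Phi(\operatorname{Im}z,\operatorname{Im}w)\},\qquad S=\mathbb R\times\{0\}.$$
The domain lies in $\{\operatorname{Re}w>0,\ \operatorname{Re}w>\operatorname{Im}z-C\}$, which is affinely equivalent to a product of half-planes. So it is hyperbolic.

The complex Hessian of the defining function is $\frac14\operatorname{Hess}\Phi(Y)$, where $Y=(\operatorname{Im}z,\operatorname{Im}w)$. On the boundary near $S$ we have $\operatorname{dist}(\cdot,S)\le2|Y|$. By (5.1), the weakly pseudoconvex set is $S$ and the profile is $(S,F)$.

For $t\ge0$, put $\sigma(t)=(x(t),e^{-t})$, where $x(t)=\int_0^tG(e^{-\tau})\,d\tau$. Let $\nu=\max(G(e^{-t}),e^{-t})$. On the disc $\sigma(t)+\zeta\sigma'(t)/8$, $|\zeta|<1$, we have $|Y|\le\nu/4$. Hence
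$$\Phi(Y)\le\nu^2F(\nu)/32\le e^{-t}/32<\operatorname{Re}w .$$
So $k(\sigma;\sigma')\le8$. Projection to the half-plane $\operatorname{Re}w>0$ gives $K(\sigma(s),\sigma(t))\ge|t-s|/2$. Thus $\sigma$ is an $(8,0)$-almost-geodesic.

By (3.2), $x(t)\to\infty$. Take the piece of $\sigma$ on which $j\le x\le j+1$, and apply the automorphism $(z,w)\mapsto(z-j,w)$. The resulting almost-geodesics have endpoints tending to $(0,0)$ and $(1,0)$, and they eventually avoid every compact set. So $\partial\Omega_1$ is not visible.

### 5.2. The case $I_2(F)=\infty$

We place small "islands" of Levi curvature near $S$. An almost-geodesic winds around them, and each turn moves it along $S$ by the enclosed curvature.

**Step 1: parameters.** Let $r_j=2^{-j}$ for $j\in\mathbb Z$. Put
$$T_j=\Big\lfloor\log\frac1{4r_j^2F(8r_j)}\Big\rfloor\quad(j\ge1),\qquad n_j=T_j-T_{j-1}-1\quad(j\ge2).$$
Since $\log4>1$, we have $n_j\ge0$. Monotonicity of $F$ and $I_2(F)=\infty$ give $\sum T_jr_j^2=\infty$. Moreover,
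$$\sum_{j\ge2}(T_j-T_1)r_j^2=\tfrac43\sum_{j\ge2}(n_j+1)r_j^2 .$$
Hence $\sum n_jr_j^2=\infty$.

Split the indices $j\ge2$ into consecutive finite blocks $B_0,B_1,\dots$ with $\sum_{j\in B_i}n_jr_j^2\ge(4/3)^i$. Put $\varepsilon_j=(3/4)^i$ for $j\in B_i$, and $\varepsilon_j=1$ for $j\le1$. With $\mu_j=\varepsilon_jr_j^2$, we have
$$\varepsilon_j\to0\ \ (j\to+\infty),\qquad\tfrac34\varepsilon_j\le\varepsilon_{j+1}\le\varepsilon_j,\qquad\sum_{j\ge2}n_j\mu_j=\infty. \tag{5.2}$$

**Step 2: the domain.** Let $\chi$ be smooth, convex and nondecreasing, constant for $t\le-3$ and equal to $t$ for $t\ge-2$. Put $\psi(z)=\chi(\log|z^3-1|)$.

This smooth subharmonic function is harmonic outside the set $\{|z^3-1|\le e^{-2}\}$. That set has three components, each within $1/20$ of a cube root of unity, and $\Delta\psi$ has mass $2\pi$ on each. We call their dilates by $r_j$ the *islands of level $j$*.

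We have $\psi(0)=0$, $D\psi(0)=0$ and $|D^2\psi(z)|\le C\min(|z|,|z|^{-2})$. Define
$$\Psi(z)=\sum_{j\in\mathbb Z}\mu_j\,\psi(z/r_j).$$
The second derivatives of the $j$-th term are bounded by $C\varepsilon_j\min(|z|/r_j,\,r_j^2/|z|^2)$. For any $J$, the sum of these bounds over $j\ge J$ is at most $C\varepsilon_J$. By (5.2), their sum over $j<J$ is at most $C\varepsilon_J|z|/r_J$. So the series converges locally in $C^2$, $D^2\Psi(0)=0$, and
$$|D^2\Psi(z)|\le C\varepsilon_J(1+|z|/r_J)\qquad\text{for all }z\text{ and }J. \tag{5.3}$$

Put
$$\varphi=\Phi+\Psi,\qquad q(z,w)=\operatorname{Re}w-\varphi(z),\qquad\Omega_2=\{q>0\},\qquad S=\{0\}\times i\mathbb R .$$
Locally, $\ell$ is comparable to $\Delta\varphi$. We have $\Delta\varphi(0)=0$ and $\Delta\varphi\ge F(2|z|)$. On the boundary near $S$, $\operatorname{dist}(\cdot,S)\le2|z|$. So $\Omega_2$ is pseudoconvex, its weakly pseudoconvex set is the transverse line $S$, and its profile is $(S,F)$.

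We need one more property of $\varphi$.

> **(H)** There is $c_1>0$ such that, for every $z_0\ne0$, the function $\varphi$ has a harmonic minorant on $\{|z-z_0|<c_1|z_0|\}$ that equals $\varphi$ at $z_0$.

We first check (H) for $\psi$. If $|z_0|\notin[1/2,2]$, take $\psi$ itself. If $|z_0^3-1|\le e^{-3}$, take the constant $\min\psi$. In the remaining case, $z_0$ is at a definite distance from the cube roots of unity. We then compose $\log|z^3-1|$ with the tangent line to $\chi$ at $\log|z_0^3-1|$.

By scaling, (H) holds for every term of $\Psi$, and all but at most three terms serve as their own minorants. Summing, and adding a tangent plane of the convex function $\Phi$, proves (H).

**Step 3: a lower bound for the distance.** We claim that $\Omega_2$ is hyperbolic and that
$$K(P,P')\ge c\,|\log q(P)-\log q(P')|\qquad(P,P'\in\Omega_2). \tag{5.4}$$

Let $f=(f_1,f_2)$ map a neighbourhood of $\overline{\mathbb D}$ holomorphically into $\Omega_2$. Put $z_0=f_1(0)$ and $q_0=q(f(0))$. Green's formula for the positive function $q\circ f$ gives
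$$\frac1{2\pi}\int_{\mathbb D}(\Delta\varphi)(f_1)\,|f_1'|^2\log\frac1{|\zeta|}\,dA\le q_0 .$$

Let $J$ be the largest integer with $r_J\ge|z_0|$ and $\mu_J\ge2q_0$. If $f_1(\mathbb D_{1/2})$ contained an island of level $J$, the left side would be at least $\mu_J\log2>q_0$, by change of variables. So on $\mathbb D_{1/2}$ the function $f_1$ omits a point of each such island.

In particular, $f_1$ omits two values of modulus at most $2r_J$ that are at least $r_J$ apart. Since $|f_1(0)|\le r_J$, Schottky's theorem and the Schwarz lemma give
$$|f_1(\zeta)-z_0|\le Cr_J|\zeta|\qquad(|\zeta|\le1/4). \tag{5.5}$$

By the maximality of $J$, one of two cases occurs.

- *$\mu_{J+1}<2q_0$.* Then $\mu_J\le11q_0$. Let $h$ be the first-order Taylor polynomial of $\varphi$ at $z_0$. By (5.3), (5.5) and the convexity of $\Phi$, we have $h\le\varphi+Cq_0$ on $f_1(\mathbb D_{1/4})$.
- *$|z_0|>r_J/2$.* Let $h$ be the minorant from (H). By (5.5), $h\circ f_1$ is defined on a disc of fixed radius about $0$.

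In both cases, $\operatorname{Re}f_2-h\circ f_1+Cq_0$ is a positive harmonic function on a disc of fixed radius. At $0$ it has value $(C+1)q_0$ and the same gradient as $q\circ f$. Harnack's inequality gives $|\nabla(q\circ f)(0)|\le Cq_0$.

Thus $|\partial q(v)|\le C\,q\,k(\cdot\,;v)$, and integration proves (5.4). Also, (5.5) gives $|v_1|\le Cr_J\,k(\cdot\,;v)$, where $r_J$ is a locally bounded function of the base point. Since $\partial q(v)=v_2/2-\varphi_zv_1$, we get $k\ge c|v|$ locally. So $\Omega_2$ is hyperbolic.

**Step 4: the almost-geodesic.** For $t\ge T_1$, define a continuous path by setting, for $j\ge2$,
$$z(t)=\begin{cases}-\frac32r_j\,e^{2\pi it},&T_{j-1}\le t\le T_j-1,\\[2pt]-\frac32r_j\,2^{\,T_j-1-t},&T_j-1\le t\le T_j.\end{cases}$$
It makes $n_j$ turns around the circle $|z|=\frac32r_j$, and then moves to the next circle along the negative real axis. We have $|z'|\le2\pi|z|$.

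The disc $D_t=\{z:|z-z(t)|<|z(t)|/10\}$ meets no island, so $\Psi$ is harmonic on $D_t$. For $t\in[T_{j-1},T_j]$, (5.1) and the choice of $T_j$ give
$$0\le\Phi\le2r_j^2F(8r_j)\le\tfrac12e^{-t}\qquad\text{on }D_t. \tag{5.6}$$
Put
$$y(t)=\int_{T_1}^t\operatorname{Im}\big(2\Psi_z(z(\tau))\,z'(\tau)\big)\,d\tau,\qquad\sigma(t)=\big(z(t),\ \Psi(z(t))+e^{-t}+iy(t)\big).$$
By (5.6), $\frac12e^{-t}\le q(\sigma(t))\le e^{-t}$. So (5.4) gives $K(\sigma(s),\sigma(t))\ge c|t-s|-C$.

Fix a noninteger $t$. Let $g$ be holomorphic on $D_t$, with $\operatorname{Re}g=\Psi$ and $\operatorname{Im}g(z(t))=y(t)$. Then $g'=2\Psi_z$. Define a disc $f=(f_1,f_2)$ on $\mathbb D$ by
$$f_1(\zeta)=z(t)+\frac{\zeta z'(t)}{100},\qquad f_2(\zeta)=g(f_1(\zeta))+e^{-t}\Big(1-\frac\zeta{100}\Big).$$
It satisfies $f(0)=\sigma(t)$ and $f'(0)=\sigma'(t)/100$. By (5.6), it lies in $\Omega_2$. Hence $k(\sigma;\sigma')\le100$, and $\sigma$ is a $(\lambda,\kappa)$-almost-geodesic for some $\lambda,\kappa$.

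**Step 5: drift along $S$.** By Green's theorem, one turn around the $j$-th circle increases $y$ by
$$\int_{|z|<3r_j/2}\Delta\Psi\,dA\ge6\pi\mu_j .$$
The radial moves have finite total length, so they change $y$ by a bounded total amount. By (5.2), $y(t)\to\infty$.

Let $t_N$ be the first time at which $y=N$. Apply the automorphism $(z,w)\mapsto(z,w-iN)$ to $\sigma|_{[t_N,t_{N+1}]}$. The resulting $(\lambda,\kappa)$-almost-geodesics have endpoints tending to $(0,0)$ and $(0,i)$, and $q\le e^{-t_N}\to0$ on them. So $\partial\Omega_2$ is not visible. ∎

## 6. Proof of Theorem 3(2)

Let $s_j=8^{-j}$ for $j\ge1$. Choose nondecreasing integers $N_j\ge3$, tending to infinity, such that $N_{j+2}\le\inf_{t\le2s_j}\omega(t)$ for large $j$. Put
$$b_j=2^{jN_j},\qquad\eta_j=\exp(-b_j^2),\qquad A_j=\{s_j/2<|z|<2s_j\}.$$
Let $\psi$ be a smooth convex function of $\log|z|$, equal to $0$ for $|z|\le1/4$ and to $\log|z|+\text{const}$ for $|z|\ge1/2$. Let $\chi(x)=\int_0^xe^{-1/t}\,dt$ for $x>0$, and $\chi(x)=0$ for $x\le0$. Define
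$$\varphi_0(z)=\sum_{j\ge1}\eta_j\,\chi(|z|^2-4s_j^2),\qquad\varphi_1(z)=\sum_{j\ge1}\Big(\frac1{b_j}-\frac1{b_{j+1}}\Big)\psi(z/s_j),\qquad\varphi=\varphi_0+\varphi_1 .$$
Since $N_j\to\infty$, both series converge locally in $C^\infty$. Their sums are nonnegative, radial and subharmonic, and $\Delta\varphi_0>0$ for $z\neq0$. On $A_j$ we have $\varphi_0\le\sum_{i>j}\eta_i<\eta_j$. Moreover,
$$\varphi_1(z)\ge\varphi_1(s_j)+b_j^{-1}\log(|z|/s_j),\qquad\text{with equality on }A_j. \tag{6.1}$$
The equality follows by telescoping, and the inequality by convexity in $\log|z|$.

Let
$$\Omega=\{|w|^2e^{2\varphi(z)}+\chi(|z|^2-1)<1\}.$$
This is a bounded Reinhardt domain with $C^\infty$ boundary. Its defining function is plurisubharmonic. It is strictly so where $zw\ne0$, and also at boundary points with $w=0$. Hence $\Omega$ is strongly pseudoconvex off the transverse circle $S=\{z=0,\ |w|=1\}$.

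Near $S$, $\ell$ is comparable to $\Delta\varphi$, and $d\le2|z|$. For $s_{j+1}\le|z|\le s_j$ and large $j$, the term of index $j+2$ in $\varphi_0$ gives
$$\Delta\varphi\ge\eta_{j+2}\exp(-s_{j+2}^{-2})\ge\exp(-2b_{j+2}^2).$$
On the same set, $d^{-\omega(d)}\ge2^{(3j-1)N_{j+2}}\ge2b_{j+2}^2$. This proves the required lower bound for $\ell$.

Now put $P_j^\pm=(s_j,\pm e^{-\varphi_1(s_j)-\eta_j})$, so that $P_j^\pm\to(0,\pm1)$. By (6.1) and the bound $\varphi_0<\eta_j$ on $A_j$, the map
$$\zeta\mapsto\big(s_je^\zeta,\ e^{-\varphi_1(s_j)-\eta_j-\zeta/b_j}\big)$$
sends the strip $|\operatorname{Re}\zeta|<\log2$ into $\Omega$. It sends $0$ to $P_j^+$ and, since $b_j$ is even, $i\pi b_j$ to $P_j^-$. Hence $K(P_j^+,P_j^-)\le Cb_j$.

Again by (6.1), the monomial $(z/s_j)(we^{\varphi_1(s_j)})^{b_j}$ maps $\Omega$ into $\mathbb D$. It vanishes at $0$ and has modulus $e^{-b_j\eta_j}$ at $P_j^\pm$. Therefore
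$$K(0,P_j^\pm)\ge\tfrac12\log\frac1{b_j\eta_j}\ge\tfrac14b_j^2 .$$

For fixed $\lambda,\kappa$, any $(\lambda,\kappa)$-almost-geodesic from $P_j^+$ to $P_j^-$ stays within Kobayashi distance $O(b_j)$ of $P_j^+$. Its distance from $0$ thus tends to infinity, so these curves eventually avoid every compact set. Such curves exist with $\lambda=1$ and any $\kappa>0$ [BZ2, Proposition 5.3]. Hence visibility fails for $\lambda=1$. ∎
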